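\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Scott's inequality for rational polygons]{A short proof of Scott's inequality for rational polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bohnert and Springer showed that a rational polygon of denominator $k\geq 2$ with $i\geq 1$ interior lattice points has at most $(k+1)(i+1)+3$ boundary lattice points, and that a single triangle attains this bound. We give a one-page proof that uses only the pigeonhole principle and the concavity of chord lengths. A similar choice of coordinates leads to a self-contained proof of their sharp upper bound on the area, including the list of all maximizers.
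\end{abstract}

\maketitle

\section{Introduction}

A \emph{rational polygon} is a convex polygon $P\subseteq\R^2$ with vertices in $\Q^2$. Its \emph{denominator} is the least $k\geq1$ for which the vertices lie in $\frac1k\Z^2$, and for $k=1$ we speak of a \emph{lattice polygon}. Two polygons are \emph{equivalent} if an affine automorphism of $\Z^2$ maps one onto the other. By a theorem of Scott \cite{Sco76}, a lattice polygon with $i\geq1$ interior lattice points has at most $2i+6$ boundary lattice points, unless it is equivalent to $\conv((0,0),(3,0),(0,3))$. Bohnert and Springer found the analogue for larger denominators. Our main purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.1]{BS24b}}]\label{thm:boundary}
If a rational polygon $P$ has denominator $k\geq2$, exactly $i\geq1$ interior lattice points and exactly $b$ boundary lattice points, then
\[
 b\ \leq\ b_{\max}\ :=\ (k+1)(i+1)+3 .
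\]
The polygons with $b=b_{\max}$ are precisely those equivalent to
\[
 T\ :=\ \conv\big((0,\tfrac1k),\,(0,-1),\,((k+1)(i+1),-1)\big).
\]
\end{thm}

The proof in \cite{BS24b} passes to the convex hull of the lattice points of $P$. It then applies either Scott's theorem, with its equality case, or the classification of lattice polygons without interior lattice points \cite[Theorem 4.1.2]{Koe91}. We need neither result, nor Pick's formula. The idea is that a polygon with $b\geq b_{\max}$ contains two lattice points that are congruent modulo $3$, and that one should count along the lattice lines parallel to their difference. The long chord between the two points bounds the number of such lines, and one chain of inequalities then leaves only two of them.

Counting along parallel lines goes back to Scott, see also \cite[Section 2.1]{HS09} and \cite[Section 4]{Boh23}. There the direction is chosen to minimize the width, and a further argument is needed to exploit this minimality. The use of congruences to find collinear lattice points is well known, see \cite{Rab89}. Our last step, the case of two lines, is the convexity argument of \cite{BS24b}.

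The same way of choosing a direction also simplifies the upper bound on the area. Following \cite{BS24b}, we put $\Area_k(P):=2k^2\area(P)$.

\begin{thm}[{\cite[Theorem 1.3]{BS24b}}]\label{thm:area}
In the situation of Theorem~\ref{thm:boundary}, suppose $k\geq4$ and put $N:=i+1$ and $\tilde b:=b_{\max}-b$. Then
\[
 \Area_k(P)\ \leq\ k(k+1)^2N-
 \begin{cases}
 \tilde b, & b\geq b_{\max}-1,\\
 2+k(\tilde b-2), & 1\leq b\leq b_{\max}-2,\\
 3+k(\tilde b-2), & b=0.
 \end{cases}
\]
Up to equivalence, the polygons attaining the bound are the convex hulls of $(0,\frac1k)$ with the points in one line of the following table, where $n$ runs through $0,\dots,\lfloor\tilde b/2\rfloor-1$. No two of them are equivalent.
{\small
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{lll}
\mathrm{(0a)} & (\frac1k,-1),\ ((k+1)N-\frac1k,-1) & b=b_{\max}-4\\
\mathrm{(0b)} & (\frac1k,-1),\ (1-\frac1k,-1),\ (kN-\frac1k,\frac1k-1) & b=0\\
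\mathrm{(1a)} & (\frac1k,-1),\ (b-\frac1k,-1),\ (kN,\frac1k-1) & 1\leq b\leq b_{\max}-3\\
\mathrm{(2a)} & (0,\frac1k-1),\ (n+\frac1k,-1), & 2\leq b\leq b_{\max}-2\\
 & \qquad (n+b-1-\frac1k,-1),\ (kN,\frac1k-1) & \\
\mathrm{(2b)} & (0,\frac1k-1),\ (\frac1k,-1),\ ((k+1)N,-1) & b=b_{\max}-1\\
\mathrm{(2c)} & (0,-1),\ ((k+1)N,-1) & b=b_{\max}
\end{array}
\]}
\end{thm}

The main task here is to move a polygon of large area into the strip $\R\times[-1,\frac1k]$. In \cite{BS24b}, this is done by quoting area bounds from \cite{BS24a} and \cite{Boh23}. We argue directly, using Blichfeldt's pigeonhole argument \cite{Bli14} and Blaschke shaking, which Freyer and Lucas \cite{FL21} applied to lattice point counts. Inside the strip, a single identity gives both the bound and the maximizers.

Section~\ref{sec:boundary} contains the whole proof of Theorem~\ref{thm:boundary}, and Section~\ref{sec:area} that of Theorem~\ref{thm:area}. All references serve as attribution only. The lower area bound and the half-integral area bound of \cite{BS24b} are not treated here.

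\section{Proof of Theorem 1.1}\label{sec:boundary}

The \emph{chord} of $P$ at height $y$ is $P\cap(\R\times\{y\})$, and $\ell(y)$ denotes its length. On the interval of heights occurring in $P$, the right endpoint of the chord is a concave function of $y$ and the left endpoint is a convex function. Hence $\ell$ is concave, and where $\ell$ is affine, so are both endpoints.

For $j\in\Z$, we call $\R\times\{j\}$ \emph{row $j$} and write $i_j$ for the number of interior lattice points of $P$ on it. An open interval of length $\lambda$ contains at least $\lambda-1$ integers. A closed one contains at most $\lambda+1$, with equality only if its endpoints are integers. In particular, a row $j$ that meets the interior of $P$ satisfies
\begin{equation}\label{eq:row}
 \ell(j)\ \leq\ i_j+1 .
\end{equation}
Such a row meets the boundary of $P$ only in the two endpoints of its chord.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
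The triangle $T$ has denominator $k$. It has $i$ interior and two boundary lattice points in row $0$, and $(k+1)(i+1)+1$ boundary lattice points in row $-1$. So it suffices to show that $b\geq b_{\max}$ forces $P$ to be equivalent to $T$.

Assume $b\geq b_{\max}$, so that $b\geq 3i+6\geq9$. Then $P$ contains at least ten lattice points, and two of them are congruent modulo $3\Z^2$. Choose lattice coordinates in which these two lie in the same row $c$, so $\ell(c)\geq3$. Let $0$ and $h$ be the lowest and the highest row containing lattice points of $P$. We have $h\geq1$, because a row through an interior point contains only two boundary points.

Suppose that $h\geq2$. With $s:=\ell(0)+\ell(h)$, we claim
\begin{equation}\label{eq:three}
 b\leq s+2h,\qquad (h-1)(s-2)\leq 2i,\qquad h\leq i+2 .
\end{equation}
First, rows $0$ and $h$ together contain at most $s+2$ lattice points, and each row in between contributes at most $2$ to $b$. Second, concavity and \eqref{eq:row} give $s\leq\ell(j)+\ell(h-j)\leq i_j+i_{h-j}+2$, which we sum over $0<j<h$. Third, concavity and $\ell(c)\geq3$ give
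\[
 \ell>1\ \text{ on }\ \big(\tfrac c3,\tfrac{c+2h}3\big),\qquad
 \ell>2\ \text{ on }\ \big(\tfrac{2c}3,\tfrac{2c+h}3\big).
\]
Thus at least $\frac{2h}3-1$ rows have $i_j\geq1$ and at least $\frac h3-1$ rows have $i_j\geq2$. Adding up yields $i\geq h-2$, and \eqref{eq:three} is proved.

Since $2h+2+\frac{2i}{h-1}$ is convex in $h$, its maximum on $[2,i+2]$ is taken at an endpoint. Therefore \eqref{eq:three} implies
\begin{equation}\label{eq:chain}
 b\ \leq\ 2h+2+\frac{2i}{h-1}\ \leq\ 2i+6+\frac{2i}{i+1}\ \leq\ 3i+6 .
\end{equation}
By our assumption, equality holds throughout. So $i=1$, $h=s=3$ and $b=s+2h$, and the last equation shows that the chords in rows $0,\dots,3$ have integral endpoints. Moreover, $\ell(1)+\ell(2)\leq i+2=\ell(0)+\ell(3)$, so $\ell$ is affine on $[0,3]$. Up to reflection, its values on the four rows must be $3,2,1,0$. Row $0$ has four boundary points and row $3$ meets $P$ in a single point, so neither meets the interior. Hence $P$ is a lattice triangle, contrary to $k\geq2$.

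This leaves $h=1$. After a reflection, row $1$ contains an interior lattice point. Then row $0$ has at least $b-2\geq 7$ boundary points, so the heights of $P$ form an interval $[0,t]$ with $t\geq1+\frac1k$. By concavity,
\[
 i+1\ \geq\ \ell(1)\ \geq\ \Big(1-\frac1t\Big)\ell(0)+\frac{\ell(t)}t\ \geq\ \frac{\ell(0)}{k+1}\ \geq\ \frac{b-3}{k+1}\ \geq\ i+1 .
\]
Again equality holds throughout. Thus $t=1+\frac1k$, $\ell(t)=0$ and $\ell$ is affine, so $P$ is a triangle. Its chord in row $1$ has length $i+1$ and contains two boundary lattice points. Translate this chord to $[0,i+1]\times\{0\}$. The top vertex becomes $(\frac ak,\frac1k)$ with $a\in\Z$, and the shear $(x,y)\mapsto(x-ay,y)$ maps $P$ onto $T$.
\end{proof}

\begin{rem}
The derivation of \eqref{eq:chain} uses only $i\geq1$, $b\geq9$ and $h\geq2$. For a lattice polygon with an interior lattice point, $h\geq2$ is automatic. As $\frac{2i}{i+1}<2$, we obtain Scott's inequality in the form $b\leq2i+7$ along the way.
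\end{rem}

\section{Proof of Theorem 1.2}\label{sec:area}

We begin with two area estimates. The first is essentially \cite[Proposition 3.1]{Boh23}.

\begin{lemma}\label{lem:chord}
If the heights of a convex polygon form the interval $[-\alpha,\beta]$ with $0<\beta\leq\alpha$, then its area is at most $\frac{(\alpha+\beta)^2}{2\beta}\,\ell(0)$.
\end{lemma}

\begin{proof}
By concavity, there is a $\sigma\in\R$ with $\ell(y)\leq\ell(0)-\sigma y$ on $[-\alpha,\beta]$. Integration bounds the area by $(\alpha+\beta)\ell(0)+\frac\sigma2(\alpha^2-\beta^2)$, and $\ell(\beta)\geq0$ gives $\sigma\leq\ell(0)/\beta$.
\end{proof}

Call $K\subseteq\R_{\geq0}^2$ \emph{down-closed} if $(x,y)\in K$ implies $[0,x]\times[0,y]\subseteq K$. The next bound also appears in \cite[Theorem 1.2]{Boh23}, under a hypothesis on the lattice width. For down-closed polygons it has a short proof.

\begin{lemma}\label{lem:down}
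Let $K$ be a down-closed convex polygon that contains $(2,0)$ and $(0,2)$ and has at most $i$ interior lattice points. Then $\area(K)\leq2i+\frac52$.
\end{lemma}

\begin{proof}
Put $X:=K\cap\{x\geq2\}$ and $Y:=K\cap\{y\geq2\}$. Let $a$ and $c$ count the interior lattice points of $K$ on the lines $x=1$ and $y=1$. Lemma~\ref{lem:chord} with $\alpha=\beta=1$ and \eqref{eq:row} give
\begin{equation}\label{eq:arms}
 \area(K\setminus X)\leq2(a+1),\qquad \area(K\setminus Y)\leq2(c+1).
\end{equation}

Suppose that $K$ contains $(1,2)$ and $(2,1)$. Then $(1,1)$ is an interior point and $\area(K\cap[0,2]^2)\geq\frac72$. If a unit lattice square meets $X\cap Y$ in positive area, its lower left corner is interior to $K$. Hence $\area(X\cap Y)\leq i-(a+c-1)$. By inclusion and exclusion,
\[
 \area(K)\ \leq\ 2(a+1)+2(c+1)-\tfrac72+i-(a+c-1)\ \leq\ 2i+\tfrac52,
\]
where the last step uses $a+c-1\leq i$.

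Otherwise we may assume $(1,2)\notin K$ by symmetry. Then there are $p,q\in\R$ with $p(x-1)+q(y-2)<0$ on $K$. Inserting $(0,2)$ and $(2,0)$ shows $p,q>0$. It follows that $x+y<3$ holds on $Y$ if $p\leq q$, and on $X$ if $p\geq q$. So one of $X,Y$ has area at most $\frac12$, and \eqref{eq:arms} gives the claim.
\end{proof}

The bound in Theorem~\ref{thm:area} is smallest for $b=0$, where it equals $k^2(k+1)N-k-3$. The following lemma therefore covers all polygons that we have to consider.

\begin{lemma}\label{lem:strip}
Let $P$ be as in Theorem~\ref{thm:area}, with $\Area_k(P)\geq k^2(k+1)N-k-3$. Then $P$ is equivalent to a polygon whose heights form the interval $[-1,\frac1k]$.
\end{lemma}

\begin{proof}
The function $f(z):=\frac{(1+z)^2}{2z}$ decreases on $(0,1]$. From $k\geq4$ and $N\geq2$ we get
\[
 k^2(k+1)N-2k^2f(\tfrac2k)N\ =\ \tfrac12kN(k^2-2k-4)\ \geq\ 4k\ >\ k+3,
\]
and hence
\begin{equation}\label{eq:large}
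 \area(P)\ >\ f(\tfrac2k)N\ \geq\ \tfrac94N\ \geq\ 2i+\tfrac52 .
\end{equation}
In particular $\area(P)>4$, so the projection $P\to\R^2/2\Z^2$ is not injective. We can thus choose lattice coordinates in which $\max\ell\geq2$. We also arrange that the origin is an interior point and that the heights form an interval $[-\alpha,\beta]$ with $\beta\leq\alpha$. Both $\alpha$ and $\beta$ are positive multiples of $\frac1k$.

Now we shake $P$. Slide each horizontal chord so that it starts on the $y$-axis, and then slide each vertical chord of the result so that it starts on the $x$-axis. Both steps preserve area and, by concavity of chord lengths, convexity. Neither increases the number of interior lattice points, because no open interval of length $\lambda$ contains fewer integers than $(0,\lambda)$. After the first step, the lengths of the vertical chords are non-increasing from left to right. So the final polygon $K$ is down-closed. It contains $(2,0)$, and its heights form the interval $[0,h]$ with $h:=\alpha+\beta$.

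By \eqref{eq:large} and Lemma~\ref{lem:down}, we have $h<2$. If $h\geq1+\frac2k$, then Lemma~\ref{lem:chord} and \eqref{eq:row}, applied to $K-(0,1)$, give $\area(K)\leq f(h-1)N$, contradicting \eqref{eq:large}. So $h\leq1+\frac1k$ and thus $\alpha\leq1$. Applied to $P$ itself, the same estimates give
\[
 \area(P)\ \leq\ \frac{(\alpha+\beta)^2}{2\beta}N\ \leq\ f(\beta)N,
\]
so \eqref{eq:large} forces $\beta=\frac1k$. Finally, $\alpha\leq1-\frac1k$ would give $\Area_k(P)\leq k^3N$, which is less than we assumed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
By Lemma~\ref{lem:strip}, let the heights of $P$ form the interval $[-1,\frac1k]$. We normalize as in \cite{BS24b}. After a translation and a shear, the interior lattice points are $(1,0),\dots,(i,0)$ and the top chord is $[0,\frac tk]\times\{\frac1k\}$ with $t\in\Z_{\geq0}$. In the coordinates $(u,d):=(kx,1-ky)$, the vertices of $P$ are integral. Write the chord at depth $d\in[0,k+1]$ as
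\[
 L(d)\ \leq\ u\ \leq\ t+(kN-t)d-R(d).
\]
Each $F\in\{L,R\}$ is convex and piecewise linear, and its graph has integral vertices. We have $F(0)=0$ and $F(1)\geq0$, so $F$ is non-decreasing. For $t=0$, the lattice reflection $\rho(x,y):=(N-kNy-x,y)$ interchanges $L$ and $R$.

Let $\chi(F)$ be $1$ if $F(1)>0$ and $0$ otherwise. Let $r(F)\in\{0,\dots,k-1\}$ be the residue of $F(k+1)-1$ modulo $k$, and put
\[
 m(F):=\chi(F)+\Big\lceil\frac{F(k+1)}k\Big\rceil,\qquad
 e(F):=2\sum_{d=1}^kF(d)-k\chi(F)+r(F).
\]
Row $0$ contains $2-\chi(L)-\chi(R)$ boundary lattice points of $P$. The others correspond to the multiples of $k$ between $L(k+1)$ and $k((k+1)N-t)-R(k+1)$. Counting them gives
\begin{equation}\label{eq:count}
 \tilde b\ =\ t+m(L)+m(R).
\end{equation}
Now $\Area_k(P)$ is twice the area in the coordinates $(u,d)$, and the trapezoid rule gives $2\int_0^{k+1}F=e(F)+km(F)-k+1$. Integrating the chord lengths and using \eqref{eq:count}, we obtain
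\begin{equation}\label{eq:identity}
\begin{split}
 \Area_k(P)&=k(k+1)^2N-\big(2+k(\tilde b-2)\big)-\Delta,\\
 \Delta&:=t(k^2-k-1)+e(L)+e(R).
\end{split}
\end{equation}

We determine the functions for which $e(F)$ is small. If $\chi(F)=1$, the first edge of the graph joins the origin to a lattice point of positive height with $d\leq k+1$. So either $F(d)=\frac d{k+1}$ for all $d$, or $F(d)\geq\frac dk$ for all $d$. Accordingly, $2\sum_{d=1}^kF(d)$ equals $k$ or is at least $k+1$. Consider the following functions, all affine on $[k,k+1]$:
\[
\begin{array}{lll}
 A_m(d)=0\ \text{ on }[0,k], & A_m(k+1)=k(m-1)+1 & (m\geq1),\\[3pt]
 B(d)=\frac d{k+1}\ \text{ on }[0,k+1], & & \\[3pt]
 C_m(d)=\frac dk\ \text{ on }[0,k], & C_m(k+1)=k(m-2)+1 & (m\geq3).
\end{array}
\]
They satisfy $m(A_m)=m(C_m)=m$ and $m(B)=2$. By what we just saw, $e(F)\geq0$ always holds, with equality exactly for $A_m$ and $B$. The functions with $\chi(F)=e(F)=1$ are exactly the $C_m$. Finally, $m(F)=0$ means $F=0$, and $e(0)=k-1$. With \eqref{eq:count}, this gives the following, up to interchanging $L$ and $R$.
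\begin{itemize}
\item If $\tilde b=0$, then $t=0$ and $L=R=0$. So $\Delta=2(k-1)$ and $P$ is (2c).
\item If $\tilde b=1$, then $R=0$, so $\Delta\geq k-1$. Equality means $t=0$ and $L=A_1$, which is (2b).
\item If $1\leq b\leq b_{\max}-2$, we use $\Delta\geq0$. Equality means that $t=0$ and $(L,R)$ is $(B,B)$, $(B,A_{\tilde b-2})$ or $(A_{n+1},A_{\tilde b-n-1})$ with $1\leq n+1\leq\tilde b/2$. These are (0a), (1a) and (2a).
\item If $b=0$, then $\chi(L)=\chi(R)=1$. Here $\Delta=0$ would give $t=0$, $L=R=B$ and $\tilde b=4<b_{\max}$. So $\Delta\geq1$. Equality means $t=0$ and $(L,R)=(B,C_{\tilde b-2})$, which is (0b).
\end{itemize}
Inserting these estimates into \eqref{eq:identity} proves the bound. Conversely, each listed pair consists of convex functions with $L(1),R(1)<1$ and gives a bottom chord of positive length. It therefore defines a polygon of denominator $k$ with $i$ interior lattice points. By \eqref{eq:count} and \eqref{eq:identity}, this polygon has the stated $b$ and attains the bound.

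It remains to tell apart the listed polygons with the same $b$. The types (0a), (1a) and (2a) have three, four and five vertices. For $P$ of type (2a), the edges of $kP$ have lattice lengths $k,k,1,k(b-1)-2,1$ in cyclic order. As $k(b-1)-2\neq k$, an equivalence between two such polygons fixes the top vertex and permutes its two neighbours, which do not depend on $n$. So it is the identity or $\rho$. Hence it preserves the set $\{n+1,\tilde b-n-1\}$, which determines $n$.
\end{proof}

\end{document}
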